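\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
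\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\begin{center}\textbf{THETA FUNCTIONS AND FINITE GENERATION\\ OF CONFORMAL BLOCKS}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\textbf{Abstract.} We give a short proof of Wilson's theorem that the determinant line bundle on the stack of $G$-bundles over a stable curve has a finitely generated section ring. The proof uses neither projective moduli spaces nor the minimal model program, and it applies to every simple, simply connected group $G$.\end{quote}

\section{Introduction}

Let $G$ be a simple, simply connected group over $\CC$, and let $\Bun_G(C_0)$ be the stack of $G$-bundles on a projective nodal curve $C_0$. A representation $V$ of $G$ gives a line bundle $\cD(V)$ on this stack, with fiber
$$\det\mH^0(C_0,E\times^GV)^*\otimes\det\mH^1(C_0,E\times^GV)$$
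at $E$. When $C_0$ is stable, the sections of its powers are conformal blocks. If they form a finitely generated ring, then $\Proj$ of that ring is a degeneration of the moduli space of semistable $G$-bundles on a smooth curve. We prove the following.

\begin{theorem}\label{mainthm} For every simple, simply connected group $G$, every finite-dimensional representation $V$, and every connected projective nodal curve $C_0$, the algebra
$$A(C_0)=\bigoplus_{m\geq0}\mH^0(\Bun_G(C_0),\cD(V)^m)$$
is finitely generated.\end{theorem}

For $G$ of type A or C and $C_0$ stable of genus $g\geq2$, this is the main theorem of Wilson \cite[theorem 1.1]{W}, which extends the case $G=\SL(r)$ of Belkale--Gibney \cite{BG}. Those proofs compare $A(C_0)$ with the coordinate ring of a GIT compactification, by means of factorization and a pole estimate. A second method is due to Moon--Yoo \cite{MY} in type A, and was extended to all classical types by Zhang--Zhou \cite{ZZ}. It starts from the projective moduli spaces of parabolic bundles, shows by codimension estimates and a computation of the canonical bundle that they are of Fano type, and then applies \cite{BCHM} and factorization.

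We also pass to parabolic bundles on the normalization. There we write down finitely many theta functions and check, one valuation at a time, that every section $s$ is integral over them. The main point is that $s$ itself finds a semistable limit for a one-parameter family of bundles: one takes the limit at which $s$ vanishes least. Beyond general algebraic geometry and invariant theory, the proof needs only the four classical facts about smooth curves listed in section \ref{prelim}. It does not use the theory of conformal blocks, and it has no division into types. The exceptional types appear to be new.

Several ingredients are borrowed. The use of Langton's method \cite{La} and theta functions in place of GIT is due to Faltings \cite{F}. The passage to ramified covers comes from \cite{MS,TW,BS}, versions of lemma \ref{det} are in \cite{BR,BMW}, and lemma \ref{walls} is a form of the finiteness of walls for parabolic weights \cite{BH}. Semistable reduction for $G$-bundles is known in many forms \cite{F,He,BS}. We prove the form we need, encoding the $G$-structure by a tensor as in \cite{Sch}, and minimizing the order of an invariant over lattices as is done for hypersurfaces in \cite{Ko,SW}.

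\subsection{Organization of the paper}

Section \ref{background} contains the quoted results and two elementary lemmas, and section \ref{notation} fixes notation. In section \ref{covers} we turn parabolic $G$-bundles into vector bundles on a cyclic cover. Semistable limits are found in section \ref{limits}, and theorem \ref{mainthm} is proved in section \ref{proof}. Section \ref{families} is a supplement, which constructs the flat projective family over $\Mbar_g$ for all $G$. We do not revisit Wilson's separate description of its fibers in types A and C by singular $G$-bundles.

\section{Background}\label{background}

\subsection{Preliminaries}\label{prelim}

Let $C$ be a smooth connected projective curve. We use the following facts, the last two over any algebraically closed field of characteristic zero.
\begin{itemize}
\item[(F1)] $\Bun_G(C)$ is smooth and connected, and it has a line bundle $\cL$ with $\cD(V)\cong\cL^{d_V}$ for all $V$. Here $d_V\geq0$ is the Dynkin index, which is positive if $V$ is nontrivial \cite{LS}.
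\item[(F2)] For every semistable vector bundle $\cF$ on $C$ there is a vector bundle $\cH\neq0$ with $\mH^0(\cF\otimes\cH)=\mH^1(\cF\otimes\cH)=0$ \cite[theorem I.2]{F}.
\item[(F3)] Tensor products of semistable vector bundles on $C$ are semistable \cite[section 6.4]{Laz}.
\item[(F4)] Every $G$-bundle on $C$ is trivial at the generic point \cite[theorem 1.9]{St}.
\end{itemize}

Write $\cD(\cF)=\det\mH^0(\cF)^*\otimes\det\mH^1(\cF)$. For a fixed vector bundle $\cH$ on $C$, we have an isomorphism
\begin{equation}\label{twist}\cD(\cF\otimes\cH)\cong\cD(\cF)^{\rk\cH}\end{equation}
of line bundles on $\Bun_{\SL(r)}(C)$. Indeed, $\cH$ is filtered by line bundles, and twisting by a point $p$ changes $\cD$ by $\det(\cF|_p)^{-1}$, which is trivial. If $\chi(\cF\otimes\cH)=0$, then the left side of (\ref{twist}) has a canonical section, a \emph{theta function}, which is nonzero exactly where $\cF\otimes\cH$ has no cohomology. The semistable locus is an open substack of finite type. So by (F2), after taking powers, finitely many sections of a single power $\cD^h$, $h>0$, have no common zero on it.

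\subsection{Rounding}

Let $\Xi$ be a finite set of integral linear forms on $\QQ^d$ which spans the dual space. Call $v\in\QQ^d$ a \emph{rounding} of $u\in\QQ^d$ if
$$\lfloor\xi(u)\rfloor\leq\xi(v)\leq\lceil\xi(u)\rceil\qquad\text{for all }\xi\in\Xi.$$
Thus every inequality $\xi\leq c$ or $\xi\geq c$ with $\xi\in\Xi$, $c\in\ZZ$ which holds at $u$ also holds at $v$.

\begin{lemma}\label{round} There is an integer $N>0$, depending only on $\Xi$, such that every $u\in\QQ^d$ is a rational convex combination of roundings of $u$ lying in $\frac1N\ZZ^d$.\end{lemma}
\begin{proof} The inequalities define a bounded polytope containing $u$. Each vertex is the solution of $d$ independent equations $\xi=c$ with $\xi\in\Xi$, $c\in\ZZ$. By Cramer's rule, we can take for $N$ a common multiple of the nonzero determinants of $d$-tuples from $\Xi$.\end{proof}

\subsection{Lattices and determinant of cohomology}\label{lattices}

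Let $k\supseteq\CC$ be algebraically closed. Put $\fo=k[[t]]$, $K=k((t))$, $\fo_N=k[[t^{1/N}]]$ and $K_N=k((t^{1/N}))$. The local ring of $C_{\fo_N}$ at the generic point of the special fiber is a discrete valuation ring with residue field $k(C)$. We normalize its valuation by $\ord t=1$. A \emph{lattice} for a vector bundle on $C_{K_N}$ is a lattice over this ring in its generic fiber. The local sections lying in a given lattice form a reflexive, hence locally free, sheaf on the regular surface $C_{\fo_N}$. In this way lattices correspond bijectively to extensions of the vector bundle to $C_{\fo_N}$ (see \cite{La}).

\begin{lemma}\label{volume} Let $\cF$ be a vector bundle on $C_\fo$ with special fiber $\cF_0$, and let $b_1,\dots,b_r$ be a basis of its lattice. Let $Q_j\subseteq\cF_0$ be the subbundle generically spanned by $b_1,\dots,b_j$. For $\nu\in\frac1N\ZZ^r$ with $\nu_1\geq\dots\geq\nu_r\geq\nu_1-1$, let $\cF^\nu$ be the extension of $\cF_{K_N}$ whose lattice has basis $t^{-\nu_j}b_j$. Then, inside the line $\cD(\cF_{K_N})$,
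$$\cD(\cF^\nu)=t^{\sum_j\nu_j\chi(Q_j/Q_{j-1})}\,\cD(\cF_{\fo_N}).$$\end{lemma}
\begin{proof} For two extensions $\cF'\subseteq\cF''$ over $\fo_N$, the long exact cohomology sequence gives $\cD(\cF'')=t^{\chi(\cF''/\cF')/N}\cD(\cF')$, with $\chi$ computed over $k$. Adding $c$ to all the $\nu_j$ multiplies both sides of the claim by $t^{c\chi(\cF_0)}$, so we may assume $\nu_r=0$. Then $\cF_{\fo_N}\subseteq\cF^\nu\subseteq t^{-1}\cF_{\fo_N}$. Membership in $\cF^\nu$ is tested on the lattice, so as sheaves on $C_\fo$ we have
$$\cF^\nu/\cF_{\fo_N}=\bigoplus_{a=1}^Nt^{-a/N}Q_{j(a)}\ \subseteq\ \bigoplus_{a=1}^Nt^{-a/N}\cF_0=t^{-1}\cF_{\fo_N}/\cF_{\fo_N},$$
where $j(a)=\#\{j:\nu_j\geq a/N\}$. The left side has Euler characteristic $N\sum_j\nu_j\chi(Q_j/Q_{j-1})$.\end{proof}

\section{Notation}\label{notation}

Until section \ref{nodal}, we fix a smooth connected projective curve $C$, distinct points $p_1,\dots,p_n\in C$ with $n\geq0$, and a faithful representation $G\subseteq\SL(V)$ of dimension $r$. Let $B=TU$ be a Borel subgroup, and let $u_\alpha$ denote the root subgroups. Put $\ft=X_*(T)\otimes\QQ$. The \emph{simple affine roots} are the pairs $(\alpha,0)$ with $\alpha$ a simple root, together with $(-\theta,1)$, where $\theta$ is the highest root. They define the alcove
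$$\Delta=\{\mu\in\ft:\alpha(\mu)+a\geq0\text{ for all simple affine roots }(\alpha,a)\}.$$
Let $\kappa(\mu)=\sum_\gamma\gamma(\mu)\gamma$, summed over the weights of $V$ with multiplicity. This is the isomorphism $\ft\to\ft^*$ given by a Weyl-invariant inner product, so $\langle\kappa(\mu),\alpha^\vee\rangle=c_\alpha\alpha(\mu)$ with $c_\alpha>0$.

Let $X$ be the stack of $G$-bundles on $C$ with a reduction to $B$ at each $p_i$. It is smooth and connected by (F1). For a point $x$ of $X$, we write $\cE$ for the vector bundle associated to $V$. For $\lambda\in X^*(T)^n$, let $\cN_\lambda$ be the line bundle on $X$ associated to the character $-\lambda$ of $B^n$, and put
$$R=\bigoplus_{l\geq0,\ \lambda}\mH^0(X,\cL^l\otimes\cN_\lambda).$$
For $\mu\in\ft^n$ and $m>0$ with $m\kappa(\mu)$ integral, we write $L_\mu^m=\cD(V)^m\otimes\cN_{m\kappa(\mu)}$. Every $\cL^l\otimes\cN_\lambda$ of level $l>0$ has a positive power of this form.

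\section{Parabolic bundles and cyclic covers}\label{covers}

\subsection{The vector bundle attached to a weight}

Choose a rational function $z$ on $C$ with a simple zero at each $p_i$ (and with some simple zero if $n=0$). The Iwahori group $I\subset G[[z]]$ is the preimage of $B$. For a family in $X$ we can, locally on the base, trivialize the $G$-bundle on the formal disc at $p_i$ compatibly with the $B$-reduction. The trivialization is unique up to $I$.

Let $\mu\in\Delta^n$, and choose $e>0$ with $e\mu$ integral. Let $\pi:C'\to C$ be the cyclic cover obtained by adjoining $w=z^{1/e}$ to the function field. It has one point $p_i'$ over $p_i$, with local parameter $w$. Consider
$$M_i=w^{-e\mu_i}V[[w]]=\bigoplus_\gamma w^{-e\gamma(\mu_i)}V_\gamma[[w]],$$
where the $V_\gamma$ are the weight spaces. Since $w^{e\mu_i}u_\alpha(cz^a)w^{-e\mu_i}=u_\alpha(cw^{e(\alpha(\mu_i)+a)})$, we see that
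\begin{equation}\label{stable}u_\alpha(cz^a)\text{ preserves }M_i\text{ whenever }\alpha(\mu_i)+a\geq0,\end{equation}
for any power series $c$ in $z$. The group $I$ is generated by $T[[z]]$ and such elements, so it preserves $M_i$. We may therefore modify $\pi^*\cE$ by replacing $V[[w]]$ with $M_i$ at each $p_i'$. This defines a morphism
$$\Phi_\mu:X\to\Bun_{\SL(r)}(C'),$$
and the bundles $\Phi_\mu(x)$ are $\Gal(C'/C)$-equivariant.

\subsection{Line bundle identities}

\begin{lemma}\label{det} We have $\Phi_\mu^*\cD\cong L_\mu^e$.\end{lemma}
\begin{proof} For large $c$, the bundle $\Phi_\mu(x)$ contains $(\pi^*\cE)(-c\sum p_i')$. The determinant of cohomology of the latter is $\cD(V)^e$, by the projection formula and (\ref{twist}). The quotient at $p_i'$ is associated to the $I$-module $M_i/w^cV[[w]]$. The determinant of this module is a character of $I$, so it factors through $T$, where it equals $\sum_\gamma(c+e\gamma(\mu_i))\gamma=e\kappa(\mu_i)$. Its inverse is the contribution of the quotient to $\cD$.\end{proof}

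\begin{lemma}\label{alcove} If $\mu\in\ft^n$ and $L_\mu^m$ has a nonzero section, then $\mu\in\Delta^n$.\end{lemma}
\begin{proof} Let the section be nonzero at $x\in X(\CC)$. Fix $i$ and a simple affine root $(\alpha,a)$. The elements $u_\alpha(cz^a)$ and $u_{-\alpha}(cz^{-a})$, $c\in\CC$, generate a copy of $\SL(2)$ in $G((z))$, which meets $I$ in a Borel subgroup. Regluing $x$ at $p_i$ by this group gives a map $\mathbb{P}^1\to X$ through $x$, on which $\cN_\lambda$ has degree $\langle\lambda_i,\alpha^\vee\rangle$.

Choose $\mu'\in\Delta^n$ with $\alpha(\mu_i')+a=0$. By (\ref{stable}), $\Phi_{\mu'}$ is constant on this $\mathbb{P}^1$, so the powers of $L_{\mu'}$ have degree zero there by lemma \ref{det}. Hence $L_\mu^m$ has degree
$$m\langle\kappa(\mu_i-\mu_i'),\alpha^\vee\rangle=mc_\alpha(\alpha(\mu_i)+a).$$
This degree is nonnegative, because the section is nonzero at $x$.\end{proof}

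\subsection{Variation of the weight}

Call a geometric point $x\in X(k)$ \emph{$\mu$-semistable} if the vector bundle $\Phi_\mu(x)$ is semistable. On $\ft^n$ we round with respect to the forms $\alpha(\mu_i)$, for $\alpha$ a root, and $\sum_i\gamma_i(\mu_i)$, for $\gamma_1,\dots,\gamma_n$ weights of the exterior algebra of $V$. Roundings of points of $\Delta^n$ then lie in $\Delta^n$.

\begin{lemma}\label{walls} The notion of $\mu$-semistability does not depend on $e$. A $\mu$-semistable point is $v$-semistable for every rounding $v$ of $\mu$.\end{lemma}
\begin{proof} The Harder--Narasimhan filtration of $\Phi_\mu(x)$ is Galois invariant. So $x$ is $\mu$-semistable if and only if, for every $k(C)$-subspace $Q$ of the generic fiber of $\cE$, the subbundle $Q_\mu\subseteq\Phi_\mu(x)$ which it spans has degree $\leq0$.

Let $\omega$ generate $\det Q$, and view it as a rational section of $\bigwedge^{\dim Q}\cE$. Let $d\in\ZZ$ be the sum of its orders away from the $p_i$, and let $\omega_{i,\gamma}$ be its weight components in the trivialization at $p_i$. Summing the orders of $\omega$ over $C'$ gives
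$$\frac1e\deg Q_\mu=d+\sum_i\min_\gamma\big(\ord_z\omega_{i,\gamma}+\gamma(\mu_i)\big).$$
So $\deg Q_\mu\leq0$ if and only if $\sum_i\gamma_i(\mu_i)\leq-d-\sum_i\ord_z\omega_{i,\gamma_i}$ for some choice of nonzero components $\omega_{i,\gamma_i}$. This condition does not involve $e$, and it is preserved by rounding.\end{proof}

\section{Semistable limits}\label{limits}

\begin{proposition}\label{langton} Let $\mu\in\Delta^n$, let $s$ be a section of $\Phi_\mu^*\cD^m$ on $X$ with $m>0$, and let $x\in X(K)$ satisfy $s(x)\neq0$. Then for some $N$, the point $x$ extends to a point of $X(\fo_N)$ with $\mu$-semistable special fiber.\end{proposition}

\begin{proof} The variety $\SL(V)/G$ is affine, so it is the closed orbit of a vector $\tau_0$ in a representation $W$ of $\SL(V)$. We may take $W$ to be a finite direct sum of tensor powers of $V$. A $G$-bundle is then the same as a vector bundle $\cE$ with trivialized determinant, together with a section $\tau$ of $W(\cE)$ taking values in this orbit.

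Let $(\cE,\tau)$ correspond to $x$. Let $b=(b_1,\dots,b_r)$ be a $K(C)$-basis of the generic fiber of $\cE$ with $\ord(b_1\wedge\dots\wedge b_r)=0$. Expand $\tau=\sum_J\tau_Jb_J$ in the basis of monomials $b_J=b_{j_1}\otimes\dots\otimes b_{j_q}$ of the summands of $W(\cE)$. For $\nu\in\QQ^r$, put $\nu_J=\nu_{j_1}+\dots+\nu_{j_q}$. Call $(b,\nu)$ \emph{admissible} if
\begin{equation}\label{admissible}\sum_j\nu_j=0\qquad\text{and}\qquad\ord\tau_J+\nu_J\geq0\ \text{ for all }J.\end{equation}
By (F4), after replacing $K$ with a finite extension, the $G$-bundle is generically trivial. A trivialization gives a basis $b$ with constant $\tau_J$, and then $(b,0)$ is admissible.

Let $(b,\nu)$ be admissible, with $N\nu$ integral. The lattice with basis $t^{-\nu_j}b_j$ extends $\cE$ to $C_{\fo_N}$. By (\ref{admissible}), the trivialization of the determinant and the section $\tau$ extend too, and $\tau$ stays in the orbit because the orbit is closed. The $B$-reductions extend because $G/B$ is proper. So we get an extension $y=y(b,\nu)\in X(\fo_N)$ of $x$. The lattice of $\Phi_\mu(y)$ also has basis $t^{-\nu_j}b_j$. Let
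$$f(b,\nu)=\ord s(y)\in\tfrac1N\ZZ_{\geq0}.$$
We show that $f$ has a minimum, and that the special fiber at a minimum is $\mu$-semistable.

\medskip
\textbf{Step 1: the minimum exists.} On $\QQ^r$ we round with respect to the forms $\nu_j$, $\nu_i-\nu_j$, $\sum\nu_j$ and $\nu_J$. Let $N_0$ be the integer of lemma \ref{round}; it does not depend on $b$. Let $(b,\nu)$ be admissible, numbered so that the fractional parts of the $\nu_j$ are nonincreasing. For every rounding $\nu'$ of $\nu$, the pair $(b,\nu')$ is admissible, and the numbers $\nu_j'-\lfloor\nu_j\rfloor$ are nonincreasing and lie in $[0,1]$. Apply lemma \ref{volume} on $C'$ to the extension of $\Phi_\mu(x)$ with lattice basis $t^{-\lfloor\nu_j\rfloor}b_j$. It shows that $f(b,\nu')$ is an affine function of the rounding $\nu'$. By lemma \ref{round}, some rounding $\nu'\in\frac1{N_0}\ZZ^r$ therefore has $f(b,\nu')\leq f(b,\nu)$. Since $f(b,\nu')\in\frac1{N_0}\ZZ_{\geq0}$, the function $f$ attains a minimum.

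\medskip
\textbf{Step 2: choice of basis.} Let $(b,\nu)$ attain the minimum, and let $y\in X(\fo_N)$ be the corresponding extension. Let $\cF_0$ be the special fiber of $\Phi_\mu(y)$. The classes $c_j$ of the $t^{-\nu_j}b_j$ are a basis of its generic fiber. We claim that, without changing $y$, we can make this basis adapted to the Harder--Narasimhan filtration of $\cF_0$.

The group $\Gal(K_N/K)$ of $N$-th roots of unity preserves the lattice. So it acts on $\cF_0$ by bundle automorphisms, with $\zeta c_j=\zeta^{-N\nu_j}c_j$. The filtration is invariant under this group and under $\Gal(C'/C)$. Hence it has an adapted basis of eigenvectors defined over $k(C)$, which we can write as
$$c_j'=\sum_{i:\ \nu_i-\nu_j\in\ZZ}\bar g_{ij}c_i,\qquad\bar g_{ij}\in k(C).$$
Lift the $\bar g_{ij}$ to $g_{ij}\in K(C)$, and put $b_j'=\sum_ig_{ij}t^{\nu_j-\nu_i}b_i$, summed over the same $i$. These vectors are defined over $K(C)$. The $t^{-\nu_j}b_j'$ reduce to the $c_j'$, so they are a basis of the same lattice. Thus $(b',\nu)$ is admissible and gives the same $y$, which proves the claim.

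\medskip
\textbf{Step 3: semistability.} Let $\sigma_j$ be the slope of the Harder--Narasimhan quotient to which $c_j$ belongs, and renumber so that $\sigma_1\geq\dots\geq\sigma_r$. We have $\sum\sigma_j=\deg\cF_0=0$.

The reduction of $\tau$ is a global section of $W(\cF_0)$: it is regular at $p_i'$ because $w^{-e\mu_i}\in G((w))$ fixes $\tau_0$. Consider the subbundle of $W(\cF_0)$ generically spanned by the $c_J$ with $\sigma_J\geq0$. The quotient is filtered by tensor products of Harder--Narasimhan quotients of $\cF_0$. These products have negative slope and are semistable by (F3), so they have no sections. The reduction of $\tau$ therefore lies in the subbundle. In other words,
$$\ord\tau_J+\nu_J=0\quad\Longrightarrow\quad\sigma_J\geq0.$$
Hence $(b,\nu+\epsilon\sigma)$ is admissible for small rational $\epsilon>0$.

Now apply lemma \ref{volume} to $\Phi_\mu(y)$, with $t^{1/N}$ as uniformizer and with exponents $N\epsilon\sigma_j$. The subbundles $Q_j$ refine the Harder--Narasimhan filtration, so Riemann--Roch gives
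$$\sum_j\sigma_j\chi(Q_j/Q_{j-1})=\sum_j\sigma_j(\sigma_j+1-g(C'))=\sum_j\sigma_j^2.$$
Thus $f(b,\nu+\epsilon\sigma)=f(b,\nu)-m\epsilon\sum_j\sigma_j^2$. By minimality all the $\sigma_j$ are zero, and $\cF_0$ is semistable.\end{proof}

\section{Proof of theorem \ref{mainthm}}\label{proof}

\subsection{Smooth pointed curves}

\begin{theorem}\label{cox} The algebra $R$ is finitely generated.\end{theorem}
\begin{proof} Let $e$ be the integer which lemma \ref{round} gives for $\ft^n$, and let $C'$ be the corresponding cover. Choose finitely many sections $\vartheta_j$ of $\cD^h$ with no common zero on the semistable locus of $\Bun_{\SL(r)}(C')$, as in section \ref{prelim}. Let $R'\subseteq R$ be the subalgebra generated by the finitely many sections
$$\Phi_v^*\vartheta_j\in\mH^0(X,L_v^{eh}),\qquad v\in\Delta^n,\quad ev\text{ integral}.$$
It has the following property.
\begin{itemize}
\item[$(*)$] If $\mu\in\Delta^n$ and $y_0$ is $\mu$-semistable, then $R'$ contains a section of a positive power of $L_\mu$ which is nonzero at $y_0$.
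\end{itemize}
Indeed, write $\mu=\sum a_vv/\sum a_v$, with positive integers $a_v$ and roundings $v$ of $\mu$ such that $ev$ is integral. By lemma \ref{walls}, for each $v$ some $\Phi_v^*\vartheta_{j(v)}$ is nonzero at $y_0$. Take $\prod_v(\Phi_v^*\vartheta_{j(v)})^{a_v}$.

Choose a smooth map $Z\to X$ from an irreducible affine variety on which $\cL$ and the $\cN_\lambda$ are trivial. Since $X$ is smooth and connected, $R$ embeds in a Laurent polynomial ring over $\cO(Z)$, whose variables record the degree $(l,\lambda)$. Let $F$ be the fraction field of that ring. As $F$ is a finitely generated field, the integral closure of $R'$ in $F$ is a finite $R'$-module, and it is the intersection of the discrete valuation rings of $F$ containing $R'$. So it suffices to show that every such valuation ring contains $R$.

Completing and extending the residue field, we may assume that the valuation comes from an embedding of $\CC$-algebras $F\subseteq K=k((t))$, with $R'\subseteq\fo$. Let $x\in X(K)$ be the resulting point, and let $s\in R$ be nonzero and homogeneous. Note that $s(x)\neq0$.

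Suppose $s$ has positive level. Then a power of $s$ is a section of some $L_\mu^m$, and $\mu\in\Delta^n$ by lemma \ref{alcove}. By lemma \ref{det} and proposition \ref{langton}, applied on a cover suited to $\mu$, the point $x$ extends to some $y\in X(\fo_N)$ with $\mu$-semistable special fiber $y_0$. By $(*)$, there are $a>0$ and $s'\in R'$ such that $s'$ has the same degree as $s^a$ and is nonzero at $y_0$. Then $s'$ generates its line bundle along $y$, so $s^a/s'\in\fo_N$. Hence
$$a\ord s\geq\ord s'\geq0.$$

Suppose $s$ has level zero. The trivial bundle is $0$-semistable, so $(*)$ gives a nonzero homogeneous $s'\in R$ of positive level. By the previous case $\ord(s's^a)\geq0$ for all $a>0$, and again $\ord s\geq0$.\end{proof}

Let $Y$ be the stack of $G$-bundles on $C$ with a trivialization of the fiber at each $p_i$.

\begin{corollary}\label{framed} The algebra $\widetilde R=\bigoplus_{l\geq0}\mH^0(Y,\cL^l)$ is finitely generated, and $G^n$ acts rationally on it.\end{corollary}
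\begin{proof} The stack $Y$ is a $G^n$-torsor over $\Bun_G(C)$, so it is smooth and connected. Sections therefore restrict injectively to any nonempty invariant open substack of finite type, and so the action is rational. Since $Y/B^n=X$, we have $\widetilde R^{U^n}=R$. The $G^n$-translates of a finite set of generators of $R$ span a finite-dimensional space. The subalgebra which it generates is $G^n$-stable and contains every highest weight vector, so it equals $\widetilde R$.\end{proof}

\subsection{Conclusion of finite generation}\label{nodal}

Now let $V$ and $C_0$ be as in theorem \ref{mainthm}, and let $S$ be the set of nodes. Let $C_1,\dots,C_q$ be the components of the normalization $\rho:\coprod C_j\to C_0$, marked by the preimages of the nodes. Let $Y_j$ and $\widetilde R_j$ be the corresponding stacks and algebras; they do not depend on $V$. Gluing the trivialized fibers identifies $\prod Y_j$ with the stack of $G$-bundles on $C_0$ trivialized at the nodes. Hence
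$$\Bun_G(C_0)=\Big[\prod_jY_j\Big/G^S\Big].$$
For $\cE=E\times^GV$ there is an exact sequence
$$0\to\cE\to\rho_*\rho^*\cE\to\bigoplus_{p\in S}\cE|_p\to0,$$
and each $\det\cE|_p$ is trivial. So by (F1), $\cD(V)$ is the pullback of $\cL^{d_V}\boxtimes\dots\boxtimes\cL^{d_V}$ from $\prod\Bun_G(C_j)$. The K\"unneth formula for $\mH^0$ holds for open substacks of finite type in the $Y_j$. It passes to the $Y_j$ by taking intersections, because restriction is injective. Therefore
$$A(C_0)=\bigoplus_{m\geq0}\Big(\bigotimes_j(\widetilde R_j)_{md_V}\Big)^{G^S}=\big(\CC[u]\otimes\widetilde R_1\otimes\dots\otimes\widetilde R_q\big)^{G^S\times\mathbb{G}_m^q}.$$
Here the $j$-th copy of $\mathbb{G}_m$ acts on $\widetilde R_j$ by the level, and on $u$ with weight $-d_V$. By corollary \ref{framed}, this is the ring of invariants of a reductive group acting rationally on a finitely generated algebra. It is finitely generated by Hilbert's theorem. \qed

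\section{Compactifications over $\Mbar_g$ and conformal blocks}\label{families}

Let $g\geq2$. In this section only, we use the following results of \cite{TUY} and \cite[theorem 1.7 and proposition 5.1]{BF}, which are recalled in \cite[section 7.1]{W}. The relative stack $p:\Bun_G\to\Mbar_g$ is smooth with connected fibers. It has a line bundle $\cL$ with $\cL^{d_V}\cong\cD(V)$ on each fiber. The sheaves $p_*\cL^m$ are the duals of the vector bundles of conformal blocks, and their formation commutes with base change to smooth varieties, in particular to points. Put $\cA=\bigoplus_{m\geq0}p_*\cL^m$.

\begin{corollary} For every simple, simply connected $G$, the sheaf of algebras $\cA$ is finitely generated. Hence $\Proj\cA\to\Mbar_g$ is flat and projective. Its fiber over a smooth curve is the moduli space of semistable $G$-bundles.\end{corollary}
\begin{proof} Each fiber $\cA(C_0)$ lies in a finitely generated field, as in the proof of theorem \ref{cox}. It is integral over its Veronese subalgebra $A(C_0)$, for $V$ faithful, so it is finitely generated.

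Consider a family of stable curves over a smooth irreducible affine variety $M$. Lift homogeneous generators of one fiber to $\cA(M)$, and let $\cA'$ be the $\cO(M)$-algebra which they generate. By Nakayama's lemma in each degree, $\cA(M)/\cA'$ is a torsion $\cO(M)$-module. Restriction to a chart embeds $\cA(M)$ in a finitely generated $\cO(M)$-algebra $P$, as before. Since $\cA'\subseteq P$ are both finitely generated, $P/\cA'$ becomes free after inverting one nonzero element of $\cO(M)$ \cite[lemma 8.1]{HR}. Its torsion submodule $\cA(M)/\cA'$ then vanishes. So the fibers of $\cA$ are generated in bounded degree over a dense open subset of $M$.

Noetherian induction on an atlas of $\Mbar_g$ now gives one bound for all fibers, and by Nakayama's lemma $\cA$ is generated in degrees up to that bound. Flatness holds because the graded pieces are locally free. The last assertion is the theorem of \cite{KNR}.\end{proof}

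\begin{remark} The ring $R$ is the algebra of conformal blocks of the pointed curve $(C,p_1,\dots,p_n)$ \cite{LS,Ma}. By \cite[section 3]{Ma}, the algebra of conformal blocks of a stable pointed curve has a filtration whose associated graded algebra is a ring of torus invariants in a tensor product of such rings. So theorem \ref{cox} also gives finite generation for all stable pointed curves and all simple Lie algebras, as conjectured in \cite[conjecture 1.4]{MY}.\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BS} V. Balaji, C. S. Seshadri, \emph{Moduli of parahoric $\mathcal{G}$-torsors on a compact Riemann surface,} J. Algebraic Geom. \textbf{24} (2015), 1--49.
\bibitem{BF} P. Belkale, N. Fakhruddin, \emph{Triviality properties of principal bundles on singular curves,} Algebr. Geom. \textbf{6} (2019), 234--259.
\bibitem{BG} P. Belkale, A. Gibney, \emph{On finite generation of the section ring of the determinant of cohomology line bundle,} Trans. Amer. Math. Soc. \textbf{371} (2019), 7199--7242.
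\bibitem{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type,} J. Amer. Math. Soc. \textbf{23} (2010), 405--468.
\bibitem{BMW} I. Biswas, S. Mukhopadhyay, R. Wentworth, \emph{A Hitchin connection on non abelian theta functions for parabolic $G$-bundles,} arXiv:2103.03792.
\bibitem{BR} I. Biswas, N. Raghavendra, \emph{Determinants of parabolic bundles on Riemann surfaces,} Proc. Indian Acad. Sci. Math. Sci. \textbf{103} (1993), 41--71.
\bibitem{BH} H. Boden, Y. Hu, \emph{Variations of moduli of parabolic bundles,} Math. Ann. \textbf{301} (1995), 539--559.
\bibitem{F} G. Faltings, \emph{Stable $G$-bundles and projective connections,} J. Algebraic Geom. \textbf{2} (1993), 507--568.
\bibitem{He} J. Heinloth, \emph{Semistable reduction for $G$-bundles on curves,} J. Algebraic Geom. \textbf{17} (2008), 167--183.
\bibitem{HR} M. Hochster, J. L. Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay,} Adv. Math. \textbf{13} (1974), 115--175.
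\bibitem{Ko} J. Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial,} Electron. Res. Announc. Amer. Math. Soc. \textbf{3} (1997), 17--27.
\bibitem{KNR} S. Kumar, M. S. Narasimhan, A. Ramanathan, \emph{Infinite Grassmannians and moduli spaces of $G$-bundles,} Math. Ann. \textbf{300} (1994), 41--75.
\bibitem{La} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties,} Ann. of Math. \textbf{101} (1975), 88--110.
\bibitem{LS} Y. Laszlo, C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections,} Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997), 499--525.
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II,} Springer, 2004.
\bibitem{Ma} C. Manon, \emph{The algebra of conformal blocks,} J. Eur. Math. Soc. \textbf{20} (2018), 2685--2715.
\bibitem{MS} V. B. Mehta, C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures,} Math. Ann. \textbf{248} (1980), 205--239.
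\bibitem{MY} H.-B. Moon, S.-B. Yoo, \emph{Finite generation of the algebra of type A conformal blocks via birational geometry II: higher genus,} Proc. Lond. Math. Soc. \textbf{120} (2020), 242--264.
\bibitem{Sch} A. H. W. Schmitt, \emph{Singular principal $G$-bundles on nodal curves,} J. Eur. Math. Soc. \textbf{7} (2005), 215--251.
\bibitem{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups,} Publ. Math. IH\'ES \textbf{25} (1965), 49--80.
\bibitem{SW} K. Stern, S. Wewers, \emph{Models of hypersurfaces and Bruhat--Tits buildings,} arXiv:2501.02638.
\bibitem{TW} C. Teleman, C. Woodward, \emph{Parabolic bundles, products of conjugacy classes and Gromov--Witten invariants,} Ann. Inst. Fourier \textbf{53} (2003), 713--748.
\bibitem{TUY} A. Tsuchiya, K. Ueno, Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries,} Adv. Stud. Pure Math. \textbf{19} (1989), 459--566.
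\bibitem{W} A. Wilson, \emph{Compactifications of moduli of $G$-bundles and conformal blocks,} arXiv:2104.07549.
\bibitem{ZZ} Y. Zhang, M. Zhou, \emph{Moduli spaces and the algebra of conformal blocks,} arXiv:2603.17517.
\end{thebibliography}

\end{document}
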